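# Unconditional Authentication in Quantum Key Distribution at the Entropy Limit of a Physical Unclonable Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Physical Unclonable Function (PUF) can supply the secret that authenticates Quantum Key Distribution (QKD). Its entropy is finite, however, and every impersonation attempt may reveal part of it. We give a PUF-authenticated QKD protocol that is composably secure against an unbounded quantum adversary, including one who queries the device before delivery. The devices keep no state between sessions, and undisturbed sessions consume no PUF entropy. To withstand $S_A$ attacks on one device and $S_B\ge S_A$ on the other, the protocol needs $(1+o(1))S_A[2+\ln(S_B/S_A)]/\ln 2$ secret bits. For equal budgets this is 1.44 bits per attack, whereas tag-based schemes lose at least $\log_2(1/\epsilon)$ bits per failure at security level $\epsilon$. We prove a matching lower bound for all protocols that authenticate QKD through subsequent classical messages, even if the devices keep state.

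***Introduction—*** QKD [1] offers Information-Theoretic Security (ITS) only if its classical messages are authenticated, usually with Wegman-Carter tags [2]. PUFs [3] let the required secret originate in hardware. Building on hybrid PUFs [4,5], Laurent-Puig *et al.* [6] authenticated an entanglement-based QKD link with a Hybrid Entangled PUF (HEPUF). Their subroutine checks $m$ error-free entangled pairs per challenge. It bounds the forging probability by $(\tfrac12+\delta\sqrt{(1+4\delta^2)/2})^m$ for PUF bias $\delta$, and then extracts a Wegman-Carter key from the responses.

That result has two limitations. First, the adversary is assumed to be polynomially bounded before the protocol starts, and the device must not answer a challenge repeatedly. Indeed, once the prover announces his outcome $o$, the transmitted qubit is $H^{y^1}|o\oplus y^2\rangle$, where $y^1,y^2$ are the response bits. Measuring $j$ repetitions in each of the two bases identifies both bits, except with probability $2^{1-j}$. Second, each attempt draws hundreds of fresh bits from the PUF, so an adversary who forces failures drains it.

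The second problem is common to ITS authentication. Recent schemes reduce the cost to one authentication key per round [7,8], or recycle the whole key when a round succeeds [9,10]. They still discard at least a tag's worth of secret bits after a failure. For example, Kon *et al.* [10] advance to a new masking key at every rejection. Key exhaustion can be avoided with a block cipher [11], at the price of a computational assumption.

In this Letter we determine how much PUF entropy is needed when the authentication messages are classical. In nats, the leading term is

$$F(S_A,S_B)=S_A\left[2+\ln\frac{S_B}{S_A}\right],\qquad S_A\le S_B. \tag{1}$$

It does not depend on the security parameter or on the number of honest sessions. Queries to the shipped device enter only logarithmically.

We build on several earlier ideas. Protecting an authentication key with the output of the same QKD run is from Ref. [10], and making the verifier speak first is the lockdown technique for PUFs [12]. Gradual comparison of two strings is known to leak $O(1)$ bits on average [13,14]. Our lower bound combines the entropy argument of Naor and Rothblum [15] with the convexity method of Ma and Ishwar [16] and Braverman *et al.* [17]. The "buzzer" protocol of Ref. [17] is the model for our gradual release, and the constant $2/\ln2$ appears there for sparse set disjointness. To our knowledge, Eq. (1), its attainment by stateless devices against a man in the middle, and its converse are new.

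***Theoretical Protocol—*** A session consists of an unauthenticated QKD run followed by a classical authentication stage.

`Hardware and adversary.` As in Refs. [5,6], the PUF sits in a tamper-proof box that Alice reads once, locks, and ships to Bob. Here the box also contains Bob's QKD endpoint and post-processing. Session keys go to whoever holds the box, so Alice uses only sessions started after delivery.

Let $W$ be the PUF readout and $E$ the prior knowledge of the adversary, Eve. If $H^{\epsilon}_{\min}(W|E)\ge n+2\log_2(1/\epsilon)$, hashing with a public seed gives an $n$-bit secret $K$ within trace distance $3\epsilon$ of uniform [18]. For a noisy PUF, $E$ includes the helper data of a secure sketch [19]. Below we take $K$ uniform, and the extraction error is added to the final bound.

Eve has unlimited computing power and quantum memory, controls all channels, and sees every decision. She may interleave up to $N$ sessions in total at the two devices, before or after delivery.

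`Quantum Key Distribution.` Let $\Pi$ be any QKD protocol that is $\epsilon_{\rm QKD}$-secure when its classical messages may be read and delayed but not altered, such as that of Ref. [20] with acknowledgments of receipt. We arrange that both parties speak, that abort decisions are announced, and that the last message is Alice's. Every classical message carries a fresh $\nu$-bit nonce. Bob closes the run with one more nonce $b$. The transcript $\sigma$ of $\Pi$ and the nonce $b$ form the session identifier, which has at most $c$ messages and is encoded in $L$ bits.

When a session of Bob completes $\Pi$, it becomes *paired* with a session of Alice if that session has completed $\Pi$ with the same $\sigma$ and is still waiting for $b$. A session that enters authentication unpaired is *attacked*. We allow $S_A$ attacked sessions at Alice and $S_B$ at Bob. The latter include those that Eve runs with the box in transit. QKD aborts and jamming of paired sessions do not count.

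`Authentication by exclusion.` Assume $1\le S_A\le S_B$; otherwise exchange the roles in this stage. Fix $0<\epsilon<1/4$ and an alphabet size $Q\ge 2$ that is a power of two. Set

$$S=S_A+S_B,\qquad p=1-\frac1Q,\qquad \kappa=\ln\frac1p,\qquad \lambda=\ln\frac1\epsilon,$$

$$h=\left\lceil\frac{\ln(S_B/S_A)}{\kappa}\right\rceil,\qquad R=\left\lceil\frac{\ln(2S_A/\epsilon)}{\kappa}\right\rceil .$$

A tag has $h+2R$ symbols, or $D=(h+2R)\log_2Q$ bits. Let $\ell$ be the smallest even integer that is at least $S(L+D)+3+\log_2(1/\epsilon)$. Tags come from a *public* random function $T:\{0,1\}^{n+L}\to\{0,1\}^D$ that is $\ell S$-wise independent. For example, $T$ can be a truncated random polynomial of degree below $\ell S$ over a binary field. It is fixed before the box is locked.

> **Protocol 1: Authenticated QKD by exclusion**
>
> **Goal:** A fresh shared key in every accepted session.
>
> **Inputs:** The secret $K$ and the public function $T$.
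>
> 1. **Quantum Key Distribution**
>    - (a) Run $\Pi$ without authentication, and stop if it aborts. Bob sends $b$.
>    - (b) Reserve $2\max(D,\nu)$ bits of the QKD key to select a pairwise independent function $M:\{0,1\}^\nu\to\{0,1\}^D$. The remaining bits form the candidate key.
>
> 2. **Authentication**
>    - (a) Each party computes $f=T(K,\sigma,b)\oplus M(b)$ from its own data.
>    - (b) Alice speaks at positions $1,\dots,h$. The remaining $2R$ positions alternate, starting with Bob.
>    - (c) At position $j$, the speaker sends a uniformly random symbol **different from** $f_j$.
>    - (d) A listener who receives $f_j$ raises a **silent alarm**. It continues to the end, but from then on sends uniform symbols from the whole alphabet.
>    - (e) At the end, a party with no alarm accepts and outputs its candidate key. Otherwise it rejects.

Honest parties with equal QKD keys never raise an alarm. No quantum signal depends on $K$, so the protocol tolerates whatever loss and noise $\Pi$ tolerates.

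In a paired session, $M$ hides the tag completely. In an attacked session, each genuine symbol reveals $\kappa\approx1/Q$ nats, and each of Eve's symbols triggers an alarm with probability $1/Q$. A device therefore loses about one nat during the alternation. Alice's first $h$ symbols cost her $\ln(S_B/S_A)$ nats, but they let only about $S_A$ of the attacks on Bob reach the alternation. These contributions add up to Eq. (1). The alarm is silent because announcing its position would reveal more about $K$.

We measure security against an ideal experiment in which a simulator that does not know $K$ plays both devices. There, attacked sessions always reject. Each pair receives a fresh uniform key, hidden from the simulator, which is output by those of its two sessions that accept.

**Theorem 1.** *Suppose that*

$$n\ln2\ \ge\ \Lambda+2\lambda+\ln(8\ell), \tag{2}$$

*where*

$$\Lambda=S_A\Big[\ln\frac{S_B}{S_A}+\kappa\Big]+(1+\kappa)\big(\sqrt{2S_A}+\sqrt\lambda\big)^2 .$$

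*For every adversary within the budgets $(S_A,S_B)$, the trace distance between Protocol 1 and the ideal experiment is at most*

$$4\epsilon+N^2\epsilon_{\rm QKD}+c^2N^22^{-\nu}. \tag{3}$$

The proof is in End Matter I and II. With $Q=\Theta(\sqrt{S_A})$, the right side of Eq. (2) is $F+O(\sqrt{S_A\lambda}+\lambda+\ln\ell)$.

`Optimality.` Call a protocol *classically authenticated* if each session has two stages:

1. The first stage is independent of the secret and of the devices' states. It leaves the same string at both ends, such as a QKD transcript and key. Eve can run either end of it.
2. The second stage uses that string, the secret and the local states in any finite exchange of classical messages. It ends with announced decisions.

The devices may update private classical states between sessions. Their shared secret $K$ may have any distribution, and $H(K)$ denotes its Shannon entropy in nats, given the public data. The protocol is *$\eta$-available* if, after any history of unsuccessful attacks within budget, an undisturbed second stage is accepted by both parties with probability at least $1-\eta$. With an ideal QKD stage, Protocol 1 belongs to this class and has $\eta=0$.

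**Theorem 2.** *Consider a classically authenticated, $\eta$-available protocol. Suppose that no adversary with budgets $1\le S_A\le S_B$ makes an attacked session accept with probability above $\epsilon$. Then, with $[x]_+=\max(x,0)$,*

$$H(K)\ \ge\ \big[1-\epsilon-S_A^{-1/2}\big]_+\big[F(S_A,S_B)-2\sqrt{\eta S_AS_B}\big]_+-\epsilon . \tag{4}$$

The proof is in End Matter III. The two theorems match in the following limit.

**Corollary.** *Let $S_A\to\infty$ and $\epsilon\to0$, with $\lambda+\ln L=o(S_A)$ and any $S_B\ge S_A$. The least secret entropy of a classically authenticated, $0$-available protocol is $(1+o(1))F(S_A,S_B)$ nats, and stateless devices attain it.*

Consider the noiseless PUF model behind Ref. [6], with independent response bits of fixed bias $\delta$. Its smooth min-entropy per bit tends to the binary entropy $h_2(\tfrac12+\delta)$. The number of response bits that is necessary and sufficient is therefore

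$$(1+o(1))\,\frac{F(S_A,S_B)}{h_2(\tfrac12+\delta)\,\ln2}. \tag{5}$$

***Resource Estimates—*** Table I evaluates the formulas for $10^4$ man-in-the-middle attempts, each directed at both devices, so that $S_A=S_B=10^4$. We take $L=2^{20}$ and $4\epsilon=2.5\times10^{-11}$, the security level of Ref. [6]. The QKD and nonce errors in Eq. (3) are additional. No experiment or simulation is involved.

| Scheme | Uniform secret bits |
|---|---|
| A fresh 270-bit key per attempt, as in Scenario 2 of Ref. [6] | $2.7\times10^6$ |
| One discarded tag of $\log_2(10^4/4\epsilon)$ bits per attempt | $4.85\times10^5$ |
| Protocol 1 with the explicit tags of End Matter IV, $Q=2$ | $1.47\times10^5$ |
| Protocol 1 under Eq. (2), $Q=16$ | $3.41\times10^4$ |
| Lower bound, Eq. (4) | $2.85\times10^4$ |

*Table I. Secret needed to survive $10^4$ attempts. The second row is the minimum for a scheme that discards one tag-length mask per failure.*

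The saving is paid for in interaction and in fresh QKD key. For $Q=2$, authentication uses 104 one-bit messages. For $Q=16$, it uses 1108 four-bit messages and reserves about 8.9 kbit of the session key.

The description of $T$ is polynomial in $S$, $L$ and $D$, but too large for practice at these parameters. For exponentially large $S_B$, Theorem 1 is only an existence result. The explicit variant needs no public table and costs one field inversion per tag bit. It spends about 7 secret bits per attack.

***Discussion—*** We have shown that a sealed PUF can authenticate QKD against an unbounded adversary, with pre-delivery queries included in the attack budget. Honest sessions cost no PUF entropy, and an attack costs a constant number of bits in place of a full tag. An $n$-bit secret survives about $n\ln2$ attacks divided equally between the devices, and no classically authenticated protocol survives more. Each doubling of the queries allowed to the shipped device costs $S_A$ further bits.

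The result has three limits. The PUF readout is still a secret shared between Alice and the box, as it is in Ref. [6]. The devices cannot distinguish an attack from a jammed paired session, so an operator who enforces the budget by counting must count both. Finally, Theorem 2 does not cover protocols whose quantum signals depend on the secret, including the HEPUF, and we do not claim that it extends to them.

# End Matter

## I. Security of the Authentication Stage

In the *tag game*, Eve knows $T$ and opens at most $S_A$ authentication stages with Alice and $S_B$ with Bob. She chooses distinct identifiers and chooses the masks, and she may interleave the sessions adaptively. In the ideal version, the devices send uniform symbols and always reject.

**Lemma 1.** *Under Eq. (2), the real and ideal tag games are within trace distance $4\epsilon$.*

*Proof.* A known mask only shifts all symbols, so we set the masks to zero. By adding steps at the end, we may assume that Eve opens exactly $S$ sessions and finishes each. We compare probabilities transcript by transcript [21].

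*Likelihood ratio.* Fix a complete transcript $\tau$ in which every session rejects. Let $\mathbf f$ be a list of $S$ tags. The received symbols, together with the entries of $\mathbf f$ at listening positions, determine the first alarm of each session. Let $u$ be the total number of symbols that the devices send before their respective alarms.

Define $X_\tau(\mathbf f)=p^{-u}$ if the following conditions hold, and $X_\tau(\mathbf f)=0$ otherwise:

1. Every session has an alarm.
2. Each of those $u$ symbols differs from its tag entry.
3. $\kappa u\le\Lambda$.

A symbol sent before the alarm has probability $1/(Q-1)=p^{-1}Q^{-1}$. Hence, given $\mathbf f$, the probability of the devices' outputs in $\tau$ is at least $X_\tau(\mathbf f)$ times its ideal value. Also $0\le X_\tau\le e^\Lambda$.

*Uniform tags.* Let $\mathbf f$ be uniform. Given the listening entries, condition 2 has probability $p^u$. Thus $\mathbb E X_\tau$ is the probability of conditions 1 and 3. Whatever $\tau$ is, each received symbol matches its tag entry independently with probability $1/Q$. Condition 1 therefore fails with probability at most

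$$S_Ap^R+S_Bp^{h+R}\le2S_Ap^R\le\epsilon .$$

Let $G$ be the number of symbols that a device receives in the alternating part before its first match. It is dominated by $\lfloor Z/\kappa\rfloor$, where $Z$ is exponential with mean one. Alice sends at most $h+G$ symbols before her alarm. Bob sends none unless the first $h$ symbols pass, and then he sends at most $1+G$. Consequently $\kappa u$ is dominated by $S_A\kappa h+\Xi$, where

$$\Xi=\sum_{i=1}^{S_A}Z_i+\sum_{j=1}^{S_B}B_j(\kappa+Z_j').$$

All variables here are independent. The $Z_i$ and $Z_j'$ are exponential with mean one, and the $B_j$ are Bernoulli with mean $p^h\le S_A/S_B$.

For $0<\xi<1$, put $\theta=\xi/(1+\kappa)$. Then

$$\mathbb Ee^{\theta Z}\le\mathbb Ee^{\theta(\kappa+Z)}\le\frac1{(1-\theta\kappa)(1-\theta)}\le\frac1{1-\xi}.$$

Using $\ln(1+x)\le x$, we obtain $\ln\mathbb Ee^{\theta \Xi}\le2S_A\xi/(1-\xi)$. Markov's inequality with $\xi=\sqrt\lambda/(\sqrt{2S_A}+\sqrt\lambda)$ gives

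$$\Pr\Big[\Xi>(1+\kappa)\big(\sqrt{2S_A}+\sqrt\lambda\big)^2\Big]\le e^{-\lambda}=\epsilon .$$

Since $\kappa h\le\ln(S_B/S_A)+\kappa$, condition 3 also fails with probability at most $\epsilon$. Therefore

$$1-2\epsilon\le\mathbb EX_\tau\le1. \tag{6}$$

*Finite secret.* Let $\mathbf f_k$ list the values of $T(k,\cdot)$ at the identifiers in $\tau$. These identifiers are distinct. Over the choice of $T$, the lists $\mathbf f_k$ for $k\in\{0,1\}^n$ are therefore uniform and $\ell$-wise independent.

We use the following inequality [22]. If $Y$ is a sum of $\ell$-wise independent variables in $[0,1]$, with mean $\mu$ and even $\ell\ge4$, then

$$\Pr[|Y-\mu|\ge a]\le8\left(\frac{\ell\mu+\ell^2}{a^2}\right)^{\ell/2}.$$

Take $Y=e^{-\Lambda}\sum_kX_\tau(\mathbf f_k)$, $\Gamma=2^ne^{-\Lambda}$ and $a=\epsilon\Gamma$. We have $\mu\le\Gamma$, and Eq. (2) gives $\Gamma\ge8\ell/\epsilon^2$. The probability is thus at most $8\cdot2^{-\ell}$.

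The variable $Y$ depends on $\tau$ only through the identifiers and symbols, for which there are at most $2^{S(L+D)}$ choices. By a union bound and Eq. (6), except with probability $\epsilon$ over $T$,

$$2^{-n}\sum_kX_\tau(\mathbf f_k)\ge1-3\epsilon\qquad\text{for all }\tau. \tag{7}$$

Fix such a $T$. The interface is classical, and Eve starts independent of $K$. Her final state is therefore $\sum_\tau P(\tau)\,|\tau\rangle\langle\tau|\otimes\omega_\tau$. Here $P(\tau)$ is the probability of the devices' outputs given her inputs, and the operators $\omega_\tau\ge0$ depend only on $T$ and her strategy.

The ideal game is supported on transcripts in which every session rejects. By Eq. (7), the real state dominates $1-3\epsilon$ times the ideal state, so their distance is at most $3\epsilon$. The exceptional choices of $T$ add $\epsilon$. ∎

## II. Composition with QKD

We now prove Theorem 1. Related reductions for delayed authentication appear in Ref. [23]. Ours must also account for tags used before the partner has finished.

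*Nonces.* Halt the experiment if a newly drawn nonce equals one that a device has already drawn or received. There are at most $cN$ draws and at most $cN$ earlier values, so this costs $c^2N^22^{-\nu}$. If no halt occurs, three facts hold.

1. Different sessions of one device have different transcripts, since each contains its own nonces. In particular, a session belongs to at most one pair.
2. Within a pair, each message of $\Pi$ was sent before it was received, since its nonce was not predicted.
3. Attacked sessions have distinct identifiers.

For the third fact, suppose that a session of Alice and one of Bob share $(\sigma,b)$. Alice sent the last message of $\sigma$ before Bob received it, and she received $b$ after he drew it. She was therefore waiting when he completed $\Pi$, so the two sessions are paired and are not attacked.

*QKD keys.* Consider in turn each of the at most $N^2$ choices of a session $i$ of Alice and a session $j$ of Bob. If they become paired, replace their QKD keys at that moment by one fresh uniform key. Neither key has been used by then.

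Each replacement costs at most $\epsilon_{\rm QKD}$. To see this, define an attacker on $\Pi$ with authenticated messages. She simulates Eve, $K$ and all other sessions, and she uses the real protocol for $i$ and $j$.

Eve may deliver to one of these two sessions a classical message that is altered or not yet sent, or otherwise prevent their pairing. In that case the attacker sets a flag, stops the simulation and lets $\Pi$ finish. By the second fact, pairing occurs exactly when $\Pi$ succeeds and the flag is not set. The two hybrids differ only in this branch. Restricting the security inequality of $\Pi$ to it cannot increase the trace distance.

*Paired sessions.* After these replacements, each pair has a secret uniform $M$, independent of its candidate key. If Alice receives Bob's $b$ unchanged, the two tags are the same uniform string. If she receives a different value, pairwise independence makes them independent uniform strings. In both cases the tags can be sampled without $K$.

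*Attacked sessions.* The secret is now used only in the authentication stages of attacked sessions. Absorb everything else into Eve, including their QKD runs and masks. By the third fact, what remains is the tag game. Lemma 1 replaces it by uniform symbols and rejections at cost $4\epsilon$.

The resulting experiment never uses $K$. It uses the candidate keys of pairs only as outputs, and no attacked session accepts. It is therefore the ideal experiment with an explicit simulator. Adding the three costs gives Eq. (3). ∎

## III. Lower Bound on the Entropy

Fix Eve's view $V$ after some unsuccessful attacks, each run with one device separately. Let $\pi(k)=\Pr[K=k|V]$. The devices have interacted only with Eve, so their states are independent given $(K,V)$.

For the next transcript $\tau$, let $\alpha_k(\tau)$ be the product of the conditional probabilities of Alice's messages, given $k$, $V$ and the preceding messages. Define $\beta_k(\tau)$ likewise for Bob. The first-stage string is a public coin included in $\tau$, and we suppress its probability. An undisturbed session then has law $\pi(k)\alpha_k\beta_k$.

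Put $\bar\alpha=\sum_k\pi(k)\alpha_k$ and $\bar\beta=\sum_k\pi(k)\beta_k$. Eve attacks Alice by sampling a secret and a state for Bob from her posterior and running his program. This attack has law $\pi(k)\alpha_k\bar\beta$. The analogous attack on Bob has law $\pi(k)\bar\alpha\beta_k$.

Let $I_A$ and $I_B$ be the values of $I(K;\tau)$ in these two attacks. In both, $\tau$ has marginal $\bar\alpha\bar\beta$. Let $q$ be the probability, under this marginal, that both ends announce acceptance.

**Lemma 2.** $\ S_AI_A+S_BI_B\ge F(S_A,S_B)-2\sqrt{S_AS_B}\,(q+\sqrt\eta)$.

*Proof.* Extend $F$ symmetrically to $[0,\infty)^2$, with $F=0$ on the axes. Define

$$U(x,y)=x\ln x+y\ln y+F(x,y)=(x+y)\ln\max(x,y)+2\min(x,y),$$

with $U(0,0)=0$. Fix $y>0$. For $x\le y$, the function $U$ is linear in $x$ with slope $\ln y+2$. For $x\ge y$, its derivative is $\ln x+1+y/x$. This derivative equals $\ln y+2$ at $x=y$ and is nondecreasing thereafter. Also $U(x,0)=x\ln x$. By symmetry, $U$ is convex in each variable separately.

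Let $\mathbb E_0$ denote expectation under the law $\pi(k)\bar\alpha\bar\beta$. Along the transcript, set $X=\alpha_k/\bar\alpha$ and $Y=\beta_k/\bar\beta$. Both start at one. A message of Alice leaves $Y$ fixed. It also preserves the conditional mean of $X$, because for each prefix $\tau$,

$$\sum_z\frac{\bar\alpha(\tau z)}{\bar\alpha(\tau)}\,\frac{\alpha_k(\tau z)}{\bar\alpha(\tau z)}=\frac{\alpha_k(\tau)}{\bar\alpha(\tau)} .$$

The symmetric statement holds for Bob's messages. Applying Jensen's inequality at each message gives $\mathbb E_0U(S_AX,S_BY)\ge U(S_A,S_B)$ at the end of the session.

Now $\mathbb E_0X=\mathbb E_0Y=1$, while $\mathbb E_0[X\ln X]=I_A$ and $\mathbb E_0[Y\ln Y]=I_B$. Expanding $U$ yields

$$S_AI_A+S_BI_B\ge F(S_A,S_B)-\mathbb E_0F(S_AX,S_BY).$$

Since $2+\ln r\le2\sqrt r$, we have $F(x,y)\le2\sqrt{xy}$. It remains to bound $\mathbb E_0\sqrt{XY}$. Let $\mathcal A$ be the event that both ends accept. It depends only on $\tau$, so $\mathbb E_0[X1_{\mathcal A}]=\mathbb E_0[Y1_{\mathcal A}]=q$. The Cauchy-Schwarz inequality gives

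$$\mathbb E_0\big[\sqrt{XY}\,1_{\mathcal A}\big]\le q,\qquad \mathbb E_0\big[\sqrt{XY}\,1_{\mathcal A^c}\big]\le\sqrt{\mathbb E_0[XY1_{\mathcal A^c}]}\le\sqrt\eta .$$

The last step holds because $\mathbb E_0[XY1_{\mathcal A^c}]$ is the failure probability of an undisturbed session. ∎

*Proof of Theorem 2.* Put $F'=F(S_A,S_B)-2\sqrt{\eta S_AS_B}$. If $F'\le0$ there is nothing to prove, so assume $F'>0$.

At each step, Eve attacks Alice with probability $S_A/S$ and Bob otherwise, using her current posterior. She stops at the first step $J$ at which an attacked device accepts or either budget is used up. By Lemma 2 and $2\sqrt{S_AS_B}\le S$, step $j$ gives her at least $F'/S-q_j$ nats in conditional expectation.

The attacked device accepts at step $j$ with conditional probability at least $q_j$. Hence $\mathbb E\sum_{j\le J}q_j\le\epsilon$. The chain rule for mutual information gives

$$H(K)\ge F'\,\frac{\mathbb EJ}{S}-\epsilon . \tag{8}$$

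Let $J_0\le S$ be the step at which her coin tosses alone would use up a budget. Then $\mathbb EJ\ge\mathbb EJ_0-\epsilon S$.

Let $N_A(j)$ count the choices of Alice among the first $j$ tosses. The process $\Delta_j=N_A(j)/S_A-j/S$ is a martingale whose increments have variance at most $1/(SS_A)$. Therefore $\mathbb E\Delta_{J_0}^2\le1/S_A$.

If Alice's budget is used up, then $1-J_0/S=\Delta_{J_0}$. If Bob's is, then $1-J_0/S=-(S_A/S_B)\Delta_{J_0}$. In both cases $1-J_0/S\le|\Delta_{J_0}|$, so $\mathbb EJ_0/S\ge1-S_A^{-1/2}$. Substituting into Eq. (8) proves Eq. (4). ∎

## IV. Explicit Tags

Take $S_A=S_B=s$ and $Q=2$, so that $h=0$. Define

$$t=7s+2\big\lceil2\sqrt{2s\lambda}+2\lambda\big\rceil,\qquad w'=\Big\lceil\log_2\frac{2s^2L}{\epsilon}\Big\rceil,$$

$$w=\Big\lceil\max\Big\{t+\log_2\frac{2t}{\epsilon},\ w'+\log_2(2R)\Big\}\Big\rceil .$$

The secret consists of $k_1,k_2\in\mathbb F_{2^w}$ and $k_3\in\mathbb F_{2^{w'}}$. Let $g_{k_3}$ be polynomial hashing, with collision probability at most $L2^{-w'}$. Embed the pair $(g_{k_3}(\sigma,b),j)$ injectively as an element $x\in\mathbb F_{2^w}$. Replace bit $j$ of $T(K,\sigma,b)$ by

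$$\mathrm{Tr}\big(k_2/(k_1+x)\big),$$

with the convention $1/0=0$. This is a small-bias generator in the style of Ref. [24].

**Proposition.** *With these tags, Eq. (3) holds for a secret of $n=2w+w'$ bits. In particular, $n=(14+o(1))s$ when $\lambda+\ln L=o(s)$.*

*Proof.* Only Lemma 1 needs a new argument. Fix $\tau$. Except with probability $\epsilon$ over $k_3$, its $2s$ identifiers have distinct hashes. Condition on such a $k_3$.

For a nonempty set of at most $t$ distinct points $x$, the rational function $\sum_x1/(k_1+x)$ is nonzero and has at most $2t$ zeros and poles. For every other value of $k_1$, the XOR of the corresponding tag bits is uniform over $k_2$. By Fourier inversion, any $d\le t$ tag bits take prescribed values with probability at least

$$2^{-d}-2t\,2^{-w}\ge(1-\epsilon)2^{-d}.$$

Specify the first alarm of every session. This prescribes $v$ listening entries, and consistency with $\tau$ prescribes $u$ speaking entries. If $u+v\le t$, this alarm pattern contributes at least

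$$2^u(1-\epsilon)2^{-u-v}=(1-\epsilon)2^{-v}$$

to the ratio of the real and ideal probabilities of $\tau$. Here $2^{-v}$ is the probability of the pattern under uniform tags.

Under uniform tags, all sessions have an alarm except with probability $\epsilon$. A session with an alarm contributes $2G+1$ to $u+v$ at Alice and $2G+2$ at Bob. Thus $u+v=3s+2\sum G$, where the sum is dominated by $2s$ independent geometric variables of mean one.

Put $a=\lceil2\sqrt{2s\lambda}+2\lambda\rceil$, so that $a^2\ge2\lambda(4s+a)$. Hoeffding's inequality gives

$$\Pr\Big[\sum G>2s+a\Big]\le\Pr\big[\mathrm{Bin}(4s+a,\tfrac12)<2s\big]\le e^{-a^2/(2(4s+a))}\le\epsilon .$$

Since $t=3s+2(2s+a)$, the patterns with $u+v\le t$ have total probability at least $1-2\epsilon$. The likelihood ratio is therefore at least $(1-\epsilon)^2(1-2\epsilon)\ge1-4\epsilon$ for every $\tau$. The final step of Lemma 1 and all of End Matter II then apply unchanged. ∎
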